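\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{Rmq}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
\Large\bf
Equivariant $K$-theory of flag varieties\\ and vector bundles of small rank
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Sur une vari\'et\'e de drapeaux de Kac--Moody de dimension infinie, de type
ind\'ecomposable, tout fibr\'e vectoriel \'equivariant sous le tore a la classe
d'une somme de fibr\'es en droites. En dimension finie, cela reste vrai
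jusqu'\`a un rang proportionnel au nombre de Coxeter (th\'eor\`eme~1). Il en
r\'esulte que, pour $G$ simple de rang au moins $n^2$, les fibr\'es
alg\'ebriques de rang $n$ sur $G/P$ \'equivariants sous le tore sont extensions
successives de fibr\'es homog\`enes (th\'eor\`eme~2). On d\'etermine enfin le
sous-anneau de l'anneau de Kostant et Kumar engendr\'e par les fibr\'es
(th\'eor\`eme~3).
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
Let $X$ be the flag variety of an indecomposable generalized Cartan matrix,
symmetrizable or not. If $X$ is infinite dimensional, we prove that every
torus-equivariant topological vector bundle on $X$ has the equivariant
$K$-class of a sum of line bundles. If $X$ is finite dimensional, we prove the
same up to a rank proportional to the Coxeter number (Theorem~1). We deduce a
torus-equivariant analogue of Hartshorne's splitting conjecture: if $G$ is simple
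of rank at least $n^2$, every torus-equivariant algebraic bundle of rank $n$ on
any $G/P$ is an iterated extension of homogeneous bundles (Theorem~2). Finally,
in the infinite case, we show that vector bundles generate exactly the subring
$R[T]\otimes_{R[T]^W}R[T]$ of the Kostant--Kumar ring (Theorem~3).
\end{abstract}

\vspace{0.6cm}

Kostant and Kumar \cite{KK} described the equivariant $K$-theory of flag
varieties by restriction to the fixed points, and Willems \cite{Wi}, and
independently Graham, computed the restrictions of its Schubert bases. The
question studied here is which of these functions on the Weyl group come from
vector bundles of a given rank. The closest earlier result known to me is the
theorem of Kaneyama \cite{Kan} and Klyachko \cite{Kl} that toric bundles of rank
less than $r$ on $\mathbb P^r$ split; Ilten and S\"u\ss{} \cite{IS} allow
smaller tori. This is an equivariant case of Hartshorne's problem \cite{Ha}. In
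infinite dimension the model is the splitting theorem of Barth--Van de Ven
\cite{BV} and Tyurin \cite{Ty} for algebraic bundles on $\mathbb P^\infty$; see
\cite{DP} for ind-Grassmannians. Treating the weights of a bundle as a
multivalued function is an idea used by Payne \cite{Pa} for toric varieties.
Transporting weights along invariant curves comes from \cite{GKM} and
\cite{GZ}. The summation over planes in Section~5 imitates Garland's method
\cite{Ga}.

\section{Preliminaries and notation}

Our reference for Kac--Moody algebras is \cite{Kac}. Throughout,
$A=(a_{ij})_{1\le i,j\le r}$ is an \emph{indecomposable} generalized Cartan
matrix. We fix a realization $\hh$, with linearly independent simple roots
$\alpha_i\in\hh^*$ and simple coroots $\alpha_i^\vee\in\hh$. The Weyl group $W$
is generated by the simple reflections $r_i$. The word \emph{root} always means
real root; $\Phi$ is the set of roots and $\Phi^+$ the set of positive ones. A
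root $\beta$ has a coroot $\beta^\vee$ and a reflection
$r_\beta(\lambda)=\lambda-\la\lambda,\beta^\vee\ra\beta$. If
$\gamma\neq\pm\beta$, then $\beta,\gamma$ are linearly independent, and so are
$\beta^\vee,\gamma^\vee$. The \emph{neighbours} of $v\in W$ are the elements
$r_\beta v$, $\beta\in\Phi^+$.

A \emph{dihedral subgroup} is a subgroup $D=\la r_\beta,r_\gamma\ra$ with
$\gamma\ne\pm\beta$. Its odd elements are the reflections in the roots of
$\Phi_D=D\{\beta,\gamma\}$. These roots span a plane $\Pi_D\subset\hh^*$, and
their coroots span a plane $\Pi_D^\vee\subset\hh$.

Let $G$ be the Kac--Moody group, $H\subset B$ its standard torus and Borel
subgroup, $K$ its unitary form and $T=K\cap H$, as in \cite{KK,Wi}. The
character lattice $\Lambda\subset\hh^*$ of $T$ contains the roots and
fundamental weights $\rho_1,\dots,\rho_r$. We put $\rho=\sum\rho_i$ and
$R[T]=\Z[\Lambda]$. The flag variety is $X=G/B=K/T$, and $X^T=W$.

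In the \emph{finite case}, that is when $W$ is finite, $G$ is simple and simply
connected. We then denote by $h$ the Coxeter number, and we put
$$c=3 \text{ in types } A,D,E,\qquad c=4 \text{ in types } B,C,F,\qquad
c=6 \text{ in type } G_2.$$
Thus a plane contains at most $c$ positive roots.

\section{Equivariant vector bundles on flag varieties}

Let $K_T(X)$ be the inverse limit of the equivariant $K$-rings of the finite
unions of Schubert varieties. Vector bundles are complex and of finite rank. A
$T$-equivariant topological vector bundle on $X$ has a class in $K_T(X)$. We
shall use the following result of \cite{KK}.

\begin{prop}\label{kk}
Restriction to the fixed points embeds $K_T(X)$ in the ring of functions from
$W$ to $R[T]$.
\end{prop}

For $\mu,\lambda\in\Lambda$, the line bundle
$L(\mu,\lambda)=\C_\mu\otimes(K\times_T\C_\lambda)$ has weight $\mu+v\lambda$ at
$v$. A function $v\mapsto\mu+v\lambda$, with $\mu,\lambda\in\hh^*$, will be
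called \emph{affine}.

\begin{theo}\label{main}
Let $E$ be a $T$-equivariant topological vector bundle of rank $n$ on $X$.
Assume that $W$ is infinite, or that $W$ is finite and $c(n-1)<h$. Then there
are $\mu_j,\lambda_j\in\Lambda$ such that, for all $v\in W$,
$$[E_v]=e^{\mu_1+v\lambda_1}+\dots+e^{\mu_n+v\lambda_n}.$$
Equivalently, $[E]=\sum_j[L(\mu_j,\lambda_j)]$ in $K_T(X)$. The $n$ functions
$v\mapsto \mu_j+v\lambda_j$ are unique up to order.
\end{theo}

For algebraic bundles we obtain a statement about the bundle itself. A bundle is
\emph{homogeneous} if it admits a $G$-equivariant structure.

\begin{theo}\label{alg}
In the finite case, let $P\supset B$ be a parabolic subgroup, and let $E$ be an
$H$-equivariant algebraic vector bundle of rank $n$ on $G/P$, with $n^2\le r$.
Then $E$ has a filtration by subbundles whose successive quotients are
irreducible homogeneous bundles. In particular, on $G/B$ it is an iterated
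extension of line bundles.
\end{theo}

Let us illustrate the bound of Theorem~\ref{main}. It reads
$n\le\lceil h/c\rceil$. This is $n\le\lceil (r+1)/3\rceil$ in type $A_r$,
$n\le\lceil r/2\rceil$ in types $B_r$ and $C_r$, and $n\le10$ in type $E_8$.

In type $A_r$, $r\ge2$, the conclusion fails for $n=r$. Take positive integers
$a_0,\dots,a_r$ with $a_1\ne a_2$, and consider on $\mathbb P^r$ the cokernel of
$$(x_0^{a_0},\dots,x_r^{a_r}):\ \mathcal O\longrightarrow
\bigoplus_i\mathcal O(a_i)\otimes\C_{a_i\varepsilon_i}.$$
Its pullback to $X$ has at $v$ the weights
$a_i(\varepsilon_i-\varepsilon_{v(0)})$, $i\neq v(0)$. Suppose that an affine
function takes one of these values at every $v$, and takes the value
$a_1(\varepsilon_1-\varepsilon_0)$ at $1$. It changes by a multiple of $\beta$
from $v$ to $r_\beta v$. Its values at $(01)$, $(12)(01)$ and
$(02)(12)(01)=(12)$ are therefore
$$a_0(\varepsilon_0-\varepsilon_1),\qquad a_0(\varepsilon_0-\varepsilon_2),
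\qquad a_2(\varepsilon_2-\varepsilon_0).$$
The last is not congruent to $a_1(\varepsilon_1-\varepsilon_0)$ modulo
$\varepsilon_1-\varepsilon_2$, a contradiction.

\begin{Rmq}
In type $A$ the bound of Theorem~\ref{main} is thus optimal within a factor $3$.
I do not know the best constant, nor whether Theorem~\ref{alg} holds with a
bound linear in $r$. The torus action is essential in both proofs, and nothing
is claimed about Hartshorne's conjecture without it.
\end{Rmq}

For Theorem~\ref{main} we need only one property of $E$. The points $v$ and
$r_\beta v$ lie on a $T$-stable projective line fixed pointwise by
$\ker e^\beta$. Hence $E_v$ and $E_{r_\beta v}$ are isomorphic as
representations of $\ker e^\beta$, and the weights of $E$ form a system in the
following sense.

\begin{defi}
A \emph{system of rank $n$} assigns to each $v\in W$ a multiset $M(v)$ of $n$
elements of $\Lambda$, in such a way that $M(v)$ and $M(r_\beta v)$ have the
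same image, as multisets, in $\Lambda/\Z\beta$, for all $v$ and $\beta$.
\end{defi}

After some lemmas on $W$ (Section~3), we treat dihedral subgroups (Section~4).
We then show that a weight of least multiplicity varies to first order like an
affine function (Section~5), and that this function can be split off
(Section~6). Theorem~\ref{alg} is proved in Section~7.

\section{Three lemmas on the Weyl group}

\begin{lem}\label{inf}
Suppose that $W$ is infinite. Every root has an infinite orbit, and belongs to
$\Phi_D$ for some infinite dihedral subgroup $D$.
\end{lem}

\begin{proof}
A $W$-stable subspace containing $\alpha_i$ contains $\alpha_j$ whenever
$a_{ij}\ne0$. Since $A$ is indecomposable, the orbit of any root spans
$\sum_j\C\alpha_j$. The group $W$ acts faithfully on this space, so the orbit is
infinite.

For $\gamma\ne\pm\beta$, the restriction of $r_\beta r_\gamma$ to
$\C\beta+\C\gamma$ is not the identity. It has determinant $1$ and trace
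$\la\beta,\gamma^\vee\ra\la\gamma,\beta^\vee\ra-2$. If it has finite order, the
two pairings are both zero or their product is $1$, $2$ or $3$.

Suppose that this is so for a fixed $\beta$ and all $\gamma\neq\pm\beta$. Then
the integers $\la\alpha_i,w\beta^\vee\ra$ are bounded, so two distinct elements
of the infinite orbit $W\beta^\vee$ agree on all roots. After translating by $W$
we may write them as $\beta^\vee$ and $\gamma^\vee$. Then
$\la\beta,\gamma^\vee\ra=\la\gamma,\beta^\vee\ra=2$ and $\gamma\neq\pm\beta$, a
contradiction.
\end{proof}

The next lemma is the usual spectral isoperimetric inequality \cite{AM},
together with a bound for the spectral gap.

\begin{lem}\label{exp}
Suppose that $W$ is finite. Let $Y\subset W$ be nonempty, and suppose that each
element of $Y$ has at most $a$ neighbours outside $Y$. Then
$|Y|\ge(1-a/h)|W|$. In particular, two such sets, with constants $a$ and $a'$,
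meet if $a+a'<h$.
\end{lem}

\begin{proof}
The element $\Delta=\sum_{\beta\in\Phi^+}(1-r_\beta)$ is central in $\C[W]$.
A $W$-orbit of roots containing $p$ simple roots has $ph$ elements
\cite[VI, \S1.11, Prop.~33]{Bou}. If $V$ is a nontrivial irreducible
representation, then $\bigcap_iV^{r_i}=0$, whence
$$\operatorname{tr}_V\Delta=\frac h2\sum_i\operatorname{tr}_V(1-r_i)
=h\sum_i\operatorname{codim}V^{r_i}\ge h\dim V.$$
So $\Delta\ge h$ on the functions on $W$ of sum zero. The number of edges
leaving $Y$ is $(\Delta 1_Y,1_Y)$. It is at most $a|Y|$ and at least
$h|Y|(1-|Y|/|W|)$.
\end{proof}

We shall also use Neumann's lemma \cite{Ne}: a group is not the union of
finitely many cosets of subgroups of infinite index.

\begin{lem}\label{coset}
The set where two distinct affine functions agree is empty, or is a coset of a
subgroup of $W$. The index of this subgroup is infinite if $W$ is infinite, and
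at least $h$ if $W$ is finite.
\end{lem}

\begin{proof}
Let $\mu+v\lambda$ be the difference. If it vanishes somewhere, then $\lambda$
is not $W$-invariant, and the zero set is a coset of the stabilizer of
$\lambda$. Choose $i$ with $\la\lambda,\alpha_i^\vee\ra\neq0$. If $W$ is
infinite, the vectors
$w\lambda-wr_i\lambda=\la\lambda,\alpha_i^\vee\ra w\alpha_i$ are infinite in
number, so $W\lambda$ is infinite. If $W$ is finite, apply Lemma~\ref{exp} with
$a=1$ to the complement of the zero set: a nonzero vector is a multiple of at
most one positive root.
\end{proof}

\section{Restriction to dihedral subgroups}

In this section $D$ is a dihedral subgroup and $\Pi=\Pi_D$.

\begin{lem}\label{one}
Let $f:D\to\hh^*$ satisfy $f(u)-f(r_\beta u)\in\C\beta$ for all $u\in D$ and
$\beta\in\Phi_D$. Then $f$ is affine.
\end{lem}

\begin{proof}
The coroots of the two generators are independent. After subtracting an affine
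function, we may thus suppose that $f$ vanishes at $1$ and at both generators.
If $u$ has length at least $2$ in $D$, two distinct reflections
$r_\beta,r_\gamma\in D$ shorten it. By induction on the length,
$f(u)\in\C\beta\cap\C\gamma=0$.
\end{proof}

For infinite $D$ the same holds in every rank.

\begin{prop}\label{quadric}
Suppose that $D$ is infinite. For $u\in D$, let $N(u)$ be a multiset of $n$
elements of $\hh^*$. Suppose that $N(u)\equiv N(r_\beta u)$ modulo $\C\beta$ for
all $u\in D$ and $\beta\in\Phi_D$. Then there are affine functions
$f_1,\dots,f_n$ with $N(u)=\{f_1(u),\dots,f_n(u)\}$ for all $u\in D$.
\end{prop}

\begin{proof}
The elements lying in a fixed coset of $\Pi$ satisfy the hypothesis by
themselves. Treating each coset separately and translating, we may assume that
$N(u)\subset\Pi$ for all $u$.

Choose $\omega,\omega'\in\hh^*$ which restrict to a basis of the dual of
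$\Pi_D^\vee$. In the four-dimensional space $U=\Pi^*\oplus\C^2$, consider the
planes
$$U_u=\{(\xi,\ \xi(u\omega-\omega),\ \xi(u\omega'-\omega')):\xi\in\Pi^*\},
\qquad u\in D.$$
The intersection $U_u\cap U_{u'}$ corresponds to the annihilator in $\Pi^*$ of
$(u-u')\hh^*$. If $u'=r_\beta u$, then $(u-u')\hh^*=\C\beta$. If $u\ne u'$ have
the same parity, then $u'=r_\beta r_\gamma u$ with $\gamma\ne\pm\beta$, and
$(u-u')\hh^*=r_\beta(r_\beta-r_\gamma)\hh^*=\Pi$.

So the lines $\mathbb P(U_u)\subset\mathbb P(U)$ form two infinite families.
Lines of the same family are disjoint, and lines of different families meet.
Three disjoint lines lie on a smooth quadric, and any line meeting all three
lies on it too. Hence the two families lie in the two rulings of a smooth
quadric. We may therefore identify $U$ with $\C^2\otimes\C^2$ in such a way that
$$U_u=(1,s_u)\otimes\C^2\quad(u\text{ even}),\qquad
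U_{u'}=\C^2\otimes(1,t_{u'})\quad(u'\text{ odd}),$$
where the $s_u$ are distinct and the $t_{u'}$ are distinct.

An element $\chi\in N(u)$ is a linear form on $U_u\simeq\Pi^*$. Evaluate it at
the points $(1,s)\otimes(1,t)$ of $U_u$. We obtain a polynomial of degree at
most $1$, in $t$ if $u$ is even and in $s$ if $u$ is odd. Put
$F_u=\prod_{\chi\in N(u)}(z-\chi)$. The hypothesis says that
$$F_u(z,t_{u'})=F_{u'}(z,s_u)\qquad(u\text{ even},\ u'\text{ odd}).$$
Let $F(z,s,t)$ be the polynomial of degree at most $n$ in $s$ which
interpolates $F_u$ at $s=s_u$ for $n+1$ chosen even elements $u$. It is monic of
degree $n$ in $z$. For every odd $u'$ we have $F(z,s,t_{u'})=F_{u'}(z,s)$, since
the two sides agree at $n+1$ values of $s$. Then $F(z,s_u,t)=F_u(z,t)$ for every
even $u$, since the two sides agree at infinitely many values of $t$.

Let $\Sigma\subset\C^3$ be an irreducible component of $\{F=0\}$. It is finite
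over the $(s,t)$-plane. On a dense Zariski open subset of $\Sigma$, the
functions $s,t$ are local coordinates, and $\partial^2z/\partial t^2$ is a
regular function. This function vanishes on each of the curves $s=s_u$, because
the roots of $F_u$ have degree at most $1$ in $t$. These curves are infinite in
number, so it vanishes identically. Likewise $\partial^2z/\partial s^2=0$. Thus
$\Sigma$ has an equation $z=a_0+a_1s+a_2t+a_3st$.

It follows that $F=\prod_j\bigl(z-\ell_j((1,s)\otimes(1,t))\bigr)$ for linear
forms $\ell_j$ on $U$, and that $N(u)$ consists of the restrictions of the
$\ell_j$ to $U_u$. The restriction of $(\mu,a,a')\in\Pi\oplus\C^2=U^*$ to $U_u$
is $\mu+a(u\omega-\omega)+a'(u\omega'-\omega')$, which is affine in $u$.
\end{proof}

\section{The slope of a weight of least multiplicity}

Let $M$ be a system of rank $n\geq1$. In the finite case we assume $c(n-1)<h$.
Let $m$ be the least multiplicity of a weight in any of the $M(v)$. A
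\emph{minimal pair} is a pair $(v,\chi)$ such that $\chi$ has multiplicity $m$
in $M(v)$. Its \emph{differences} are the nonzero vectors $\chi'-\chi$, for
$\chi'\in M(v)$. There are at most $n-1$ of them. A subspace of $\hh^*$ is
\emph{good} at $(v,\chi)$ if it contains no difference, and \emph{bad}
otherwise. A root $\beta$ is good if $\C\beta$ is good. So at most $n-1$
positive roots are bad.

Let $\beta$ be good at $(v,\chi)$. Exactly $m$ elements of $M(r_\beta v)$ lie in
$\chi+\C\beta$. By minimality of $m$ they are all equal, say to
$$\chi-k(\beta)\beta,\qquad k(\beta)\in\Z.$$
We call the minimal pair $(r_\beta v,\chi-k(\beta)\beta)$ the
\emph{$\beta$-neighbour} of $(v,\chi)$, and write $k'$ for its function $k$. A
subspace containing $\beta$ is good at one of the two pairs if and only if it is
good at the other. We have $k'(\beta)=-k(\beta)$.

Call a dihedral subgroup $D$ \emph{admissible} at $(v,\chi)$ if $D$ is infinite
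or $\Pi_D$ is good.

\begin{lem}\label{adm}
If $D$ is admissible at $(v,\chi)$, there is $\lambda_D\in\hh^*$ such that
\begin{equation}\label{lin}
k(\beta)=\la\lambda_D,\beta^\vee\ra\quad\text{for all good }\beta\in\Phi_D.
\end{equation}
If $\beta,\gamma\in\Phi_D$ are good at $(v,\chi)$, and $\gamma$ is good at the
$\beta$-neighbour, then
\begin{equation}\label{transport}
k'(\gamma)=k(\gamma)-k(\beta)\la\beta,\gamma^\vee\ra.
\end{equation}
\end{lem}

\begin{proof}
There is an affine function $f(u)=\chi+u\lambda_D-\lambda_D$ such that
$f(u)\in M(uv)$ for all $u\in D$. If $D$ is infinite, this follows from
Proposition~\ref{quadric}. If $\Pi_D$ is good, exactly $m$ elements of $M(uv)$
lie in $\chi+\Pi_D$. They are all equal, and Lemma~\ref{one} applies to their
common value.

For good $\beta$ we must have $f(r_\beta)=\chi-k(\beta)\beta$, which is
\eqref{lin}. In the same way $f(r_\gamma r_\beta)=f(r_\beta)-k'(\gamma)\gamma$.
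Hence $k'(\gamma)=\la r_\beta\lambda_D,\gamma^\vee\ra$, which is
\eqref{transport}.
\end{proof}

\begin{defi}
A \emph{slope} of the minimal pair $(v,\chi)$ is an element $\lambda\in\Lambda$
such that $k(\beta)=\la\lambda,\beta^\vee\ra$ for every good root $\beta$.
\end{defi}

\begin{prop}\label{slope}
(i) Every minimal pair has a slope.

(ii) If $\lambda$ is a slope of $(v,\chi)$ and $\beta$ is good, then
$r_\beta\lambda$ is a slope of the $\beta$-neighbour.
\end{prop}

\begin{proof}[Proof when $W$ is infinite]
We begin with the following claim.

\smallskip
$(*)$ \emph{If $\gamma$ is good and $D$ is an infinite dihedral subgroup, then
$\la r_\gamma,r_\beta\ra$ is admissible for all but finitely many
$\beta\in\Phi_D$.}
\smallskip

If $\gamma\notin\Pi_D$, the planes $\C\gamma+\C\beta$, for positive
$\beta\in\Phi_D$, meet pairwise in $\C\gamma$. Each difference therefore lies in
at most one of them. If $\gamma\in\Pi_D$ and $\beta\ne\pm\gamma$, we show that
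$D'=\la r_\gamma,r_\beta\ra$ is infinite. Suppose it is finite. Then it fixes no
nonzero vector of $\Pi_{D'}=\Pi_D$. Each of its elements changes the sign of
only finitely many roots, so some $\delta\in\Phi_D$ has $u\delta>0$ for all
$u\in D'$. Then $\sum_{u\in D'}u\delta$ is a nonzero fixed vector, a
contradiction. This proves $(*)$.

(i) For infinite $D$, let $k_D$ be the restriction of $\lambda_D$ to
$\Pi_D^\vee$. It is determined by \eqref{lin}, since $\Phi_D$ contains
infinitely many good roots. If $\gamma$ is good, then
\begin{equation}\label{conj}
k_{r_\gamma Dr_\gamma}(r_\gamma y)=k_D(y)-k(\gamma)\la\gamma,y\ra
\qquad(y\in\Pi_D^\vee).
\end{equation}
Indeed, by $(*)$ there are infinitely many $\beta\in\Phi_D$ such that $\beta$
and $r_\gamma\beta$ are good and $\la r_\gamma,r_\beta\ra$ is admissible. For
these, \eqref{lin} gives
$k(r_\gamma\beta)=k(\beta)-k(\gamma)\la\gamma,\beta^\vee\ra$. This is
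\eqref{conj} for $y=\beta^\vee$, and both sides of \eqref{conj} are linear in
$y$.

By Lemma~\ref{inf} and Neumann's lemma, there is $w\in W$ such that all the
roots $\gamma_i=w\alpha_i$ are good. Put
$\lambda=\sum_ik(\gamma_i)w\rho_i\in\Lambda$, and let $\kappa_D$ be the linear
form $k_D-\lambda$ on $\Pi_D^\vee$. By \eqref{conj},
$$\kappa_{uDu^{-1}}(uy)=\kappa_D(y)$$
for $u=r_{\gamma_i}$, and hence for all $u\in W$. Now let $\beta$ be a good
root. Choose an infinite $D$ with $\beta\in\Phi_D$, and choose $u,i$ with
$u\beta=\gamma_i$. Then
$$k(\beta)-\la\lambda,\beta^\vee\ra=\kappa_D(\beta^\vee)
=\kappa_{uDu^{-1}}(\gamma_i^\vee)=k(\gamma_i)-\la\lambda,\gamma_i^\vee\ra=0.$$

(ii) Let $\lambda'$ be a slope of the $\beta$-neighbour, and let $D$ be an
infinite dihedral subgroup. By $(*)$ and \eqref{transport},
$\la\lambda'-r_\beta\lambda,\gamma^\vee\ra=0$ for all but finitely many
$\gamma\in\Phi_D$. So $\lambda'-r_\beta\lambda$ vanishes on $\Pi_D^\vee$. By
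Lemma~\ref{inf} it vanishes on all coroots, and $r_\beta\lambda$ is a slope as
well.
\end{proof}

\begin{proof}[Proof when $W$ is finite]
Fix an invariant scalar product on $\Lambda\otimes\mathbb R$. Put
$\bar\beta=\sqrt2\,\beta/|\beta|$ and $\bar k(\beta)=k(\beta)|\beta|/\sqrt2$.
The equation $k(\beta)=\la\lambda,\beta^\vee\ra$ becomes
$\bar k(\beta)=(\lambda,\bar\beta)$.

Let $\Pi$ run over the planes spanned by roots. Put $\Pi^+=\Pi\cap\Phi^+$ and
$h_\Pi=|\Pi^+|\le c$. We have $\Pi\cap\Phi=\Phi_D$ for a dihedral subgroup $D$.
If $x_\Pi$ is the orthogonal projection of $x$ to $\Pi$, then
\begin{equation}\label{frame}
\sum_{\beta\in\Phi^+}(x,\bar\beta)\bar\beta=hx,\qquad
\sum_{\beta\in\Pi^+}(x,\bar\beta)\bar\beta=h_\Pi x_\Pi.
\end{equation}
For an irreducible root system this follows from Schur's lemma by taking traces,
and for $A_1\times A_1$ it is clear. For $y\in\mathbb R^{\Phi^+}$ put
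$$q(y)=h|y|^2-\Bigl|\sum_{\beta\in\Phi^+}y_\beta\bar\beta\Bigr|^2,\qquad
q_\Pi(y)=h_\Pi\sum_{\beta\in\Pi^+}y_\beta^2
-\Bigl|\sum_{\beta\in\Pi^+}y_\beta\bar\beta\Bigr|^2.$$
Two distinct positive roots lie in exactly one plane, so the quadratic form
$q-\sum_\Pi q_\Pi$ is diagonal. By \eqref{frame}, its kernel contains the vector
$y_\beta=(x,\bar\beta)$ for every $x$. For regular $x$ this vector has no zero
entry. Hence the form is zero, and comparing diagonal coefficients we get
\begin{equation}\label{garland}
q=\sum_\Pi q_\Pi,\qquad \sum_{\Pi\ni\beta}(h_\Pi-2)=h-2.
\end{equation}

(i) Choose a real $\lambda$ minimizing
$\sum(\bar k(\beta)-(\lambda,\bar\beta))^2$, the sum being over the good
positive roots. Put $y_\beta=\bar k(\beta)-(\lambda,\bar\beta)$ for good
$\beta$, and $y_\beta=0$ for bad $\beta$. By minimality
$\sum y_\beta\bar\beta=0$, so $q(y)=h|y|^2$. If $\Pi$ is good, then
$q_\Pi(y)=0$ by \eqref{lin} and \eqref{frame}. If $d$ is a difference, each good
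root lies in at most one plane containing $d$, so
$\sum_{\Pi\ni d}q_\Pi(y)\le c|y|^2$. Thus \eqref{garland} gives
$$h|y|^2\le c(n-1)|y|^2,$$
and $y=0$.

It remains to check that $\la\lambda,\beta^\vee\ra\in\Z$ for a bad positive root
$\beta$. Some plane $\Pi\ni\beta$ with $h_\Pi\ge3$ contains no other bad
positive root. Otherwise \eqref{garland} would give
$h\le2+(c-2)(n-2)\le c(n-1)$. In this plane choose a root $\gamma\neq\pm\beta$
not orthogonal to $\beta$. Then $\gamma$ and $r_\gamma\beta$ are good, and
$\beta^\vee$ is an integral combination of their coroots. Hence
$\lambda\in\Lambda$.

(ii) Let $\lambda'$ be a slope of the $\beta$-neighbour, and put
$x=\lambda'-r_\beta\lambda$. Then $x$ is orthogonal to $\beta$ and, by
\eqref{transport}, to every good plane containing $\beta$. Since $\beta$ is
good, at most $n-1$ planes containing $\beta$ are bad. By \eqref{frame},
$$h|x|^2=\sum_{\gamma\in\Phi^+}(x,\bar\gamma)^2\le c(n-1)|x|^2,$$
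so $x=0$.
\end{proof}

\section{Proof of Theorem 1}

We show by induction on $n$ that every system satisfying the hypothesis consists
of $n$ functions $\mu_j+v\lambda_j$ with $\mu_j,\lambda_j\in\Lambda$. It
suffices to find one such function $b$ with $b(v)\in M(v)$ for all $v$. Indeed,
removing $b(v)$ from each $M(v)$ then leaves a system of rank $n-1$.

Take a minimal pair $(v_0,\chi_0)$ with slope $\lambda_0$. Put
$\lambda=v_0^{-1}\lambda_0$ and $b(v)=\chi_0-\lambda_0+v\lambda$. Let $S$ be the
set of $v$ such that $(v,b(v))$ is a minimal pair with slope $v\lambda$. It
contains $v_0$. By Proposition~\ref{slope}(ii), each element of $S$ has at most
$n-1$ neighbours outside $S$. If $n=1$, then $S=W$ and we are done. Suppose
$n\ge2$.

Let $\mathcal R$ be the ring of functions $g:W\to\operatorname{Sym}\hh^*$ such
that $\beta$ divides $g(v)-g(r_\beta v)$ for all $v$ and $\beta$. The function
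$$f(v)=\prod_{\chi\in M(v)}(\chi-b(v))$$
belongs to $\mathcal R$ and vanishes on $S$. We must show that $f=0$.

\medskip
Suppose first that $W$ is finite, and that $Y=\{v:f(v)\ne0\}$ is nonempty. A
nonzero polynomial of degree $n$ is divisible by at most $n$ positive roots. So
each element of $Y$ has at most $n$ neighbours outside $Y$. Since
$(n-1)+n\le3(n-1)<h$, Lemma~\ref{exp} shows that $S$ meets $Y$, a contradiction.

\medskip
Suppose now that $W$ is infinite. Let $\mathcal I\subset\mathcal R$ be the ideal
of functions vanishing on $S$. Take $g\in\mathcal I$, $v\in S$ and a root
$\beta$, and choose an infinite $D$ with $\beta\in\Phi_D$. We have $g(uv)=0$ for
all but finitely many odd $u\in D$. For even $u$, the polynomial $g(uv)$ is then
divisible by infinitely many positive roots, so it is zero. The same argument
now applies to every odd $u$. In particular $g(r_\beta v)=0$.

The group $W$ acts on $\mathcal R$ by $(w\cdot g)(v)=w(g(w^{-1}v))$, and we have
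just shown that $\mathcal I$ is stable under all reflections. So the elements of
$\mathcal I$ vanish on $WS=W$, and $f=0$.

\medskip
For uniqueness, suppose that $b_1,\dots,b_n$ and $b'_1,\dots,b'_n$ give the same
system. Then $W$ is covered by the $n$ sets $\{b_1=b'_j\}$. By
Lemma~\ref{coset}, together with Neumann's lemma or the inequality $n<h$, we
have $b_1=b'_j$ for some $j$. We remove this function and use induction. The
equality in $K_T(X)$ follows from Proposition~\ref{kk}.\qed

\section{Algebraic bundles in the finite case}

We now prove Theorem~\ref{alg}. A homogeneous bundle has a filtration with
irreducible homogeneous quotients, and line bundles are homogeneous. By
induction on $n$, it is therefore enough to show the following for $n\ge2$:
\emph{either $E$ is homogeneous, or it has a nonzero proper $H$-stable
subbundle.}

Let $\nu$ be the largest number of positive roots in a subspace of dimension
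$n-1$. The hypothesis $r\ge n^2\geq 4$ gives
\begin{equation}\label{num}
c(n-1)<h\qquad\text{and}\qquad2\nu<h.
\end{equation}
For the first inequality, $c\le4$ and $4(n-1)\le n^2\le r<h$. For the second,
$2\nu\le n(n-1)$ in type $A$. In types $B,C,D$ we have $\nu\le(n-1)^2$ and
$h\ge2r-2$. In the exceptional types $n=2$ and $\nu=1$.

We also write $E$ for the pullback to $X$. By Theorem~\ref{main}, its weights
are given by affine functions $b_1,\dots,b_n$.

\medskip
Let $U_v\subset X$ be the translate by $v$ of the open cell $B^-B/B$. It is an
affine space, and $v$ lies in the closure of each of its $H$-orbits. Lift a
weight basis of $E_v$ to eigensections over $U_v$. The locus where they are
dependent is closed, $H$-stable and avoids $v$, so it is empty. We obtain a
frame $e_1^v,\dots,e_n^v$ of weights $b_1(v),\dots,b_n(v)$.

Put $Q_+=\sum_i\mathbb N\alpha_i$. The weights of $\C[U_v]$ lie in $vQ_+$. The
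open set $U_v\cap U_{vr_i}$ is obtained from $U_v$ by inverting a ratio of two
extremal Pl\"ucker coordinates, of weight $v\alpha_i$. Hence
\begin{equation}\label{cone}
\text{the weights of }\C[U_v\cap U_{vr_i}]\text{ lie in }v(Q_++\Z\alpha_i).
\end{equation}
The open set $\Omega_v=U_v\cup\bigcup_iU_{vr_i}$ contains the translates by $v$
of all $B^-$-orbits of codimension at most $1$. So its complement has
codimension at least $2$.

For each $v$, define a directed graph $\Gamma_v$ on $\{1,\dots,n\}$ as follows:
$j\to k$ if $v^{-1}(b_j(v)-b_k(v))$ has at most one negative coordinate in the
basis of simple roots. There are two cases.

\begin{lem}\label{homog}
If every $\Gamma_v$ is strongly connected, then $E$ is homogeneous.
\end{lem}

\begin{proof}
We first show that no root $\beta$ is a weight of $\mathrm H^1(X,\End\,E)$.
Choose $v$ such that $v^{-1}\beta$ is antidominant. Then all $r$ coordinates of
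$v^{-1}\beta$ are negative. By strong connectedness, each
$v^{-1}(b_j(v)-b_k(v))$ has at most $n-1$ negative coordinates. By
\eqref{cone}, if $\eta$ is the weight of a section of $\End\,E$ over
$U_v\cap U_{vr_i}$, then $v^{-1}\eta$ has at most $n<r$ negative coordinates.
So $\eta\neq\beta$.

Consider a \v Cech $1$-cocycle of weight $\beta$ for the affine cover of
$\Omega_v$ by $U_v$ and the $U_{vr_i}$. It vanishes on each $U_v\cap U_{vr_i}$.
By the cocycle condition and the density of $U_v$, it vanishes on the other
intersections too. The restriction map on $\mathrm H^1$ from $X$ to $\Omega_v$
is injective, because $X$ is smooth and the complement has codimension at least
$2$. This proves the assertion.

The Atiyah sequence of $E$ on $G/P$ gives an $H$-equivariant map
$$\operatorname{Lie}G\longrightarrow\mathrm H^1(G/P,\End\,E)
=\mathrm H^1(X,\End\,E).$$
Its kernel is the subalgebra of elements whose vector fields lift to $E$. It
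contains all the root spaces, so it is all of $\operatorname{Lie}G$. The lifts
form a finite dimensional Lie algebra mapping onto $\operatorname{Lie}G$, and
this surjection splits by Levi's theorem. Since $G$ is simply connected, the
resulting action on $E$ integrates to $G$.
\end{proof}

\begin{lem}\label{sub}
If some $\Gamma_v$ is not strongly connected, then $E$ has a nonzero proper
$H$-stable subbundle on $G/P$.
\end{lem}

\begin{proof}
Let $C$ be a nonempty proper subset of $\{1,\dots,n\}$ with no arrow of
$\Gamma_v$ leaving it, and put $p=|C|$. On $U_v\cap U_{vr_i}$ write
$e_j^v=\sum_kg_{jk}e_k^{vr_i}$. The function $g_{jk}$ has weight
$b_j(v)-b_k(vr_i)$, which is congruent to $b_j(v)-b_k(v)$ modulo
$\Z v\alpha_i$. By \eqref{cone}, $g_{jk}\ne0$ implies $j\to k$. Therefore the
frame vectors indexed by $C$ span an $H$-stable subbundle $F$ of rank $p$ over
$\Omega_v$.

The line bundle $\det F$ extends to an equivariant line bundle $L$ on $X$. Its
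weights form an affine function which agrees with $\sum_{j\in C}b_j$ at $v$ and
at all $vr_i$, hence everywhere. The inclusion of $\det F$ in $\bigwedge^pE$
extends to an invariant section $\sigma$ of $\bigwedge^pE\otimes L^{-1}$ over
$X$. We claim that $\sigma$ has no zero.

Suppose it has one. By Borel's fixed point theorem, the set
$Z=\{u\in W:\sigma(u)=0\}$ is then nonempty. Let $V_u$ be the span of the
vectors $b_j(u)-b_k(u)$. It has dimension at most $n-1$, and it contains all the
weights of $\bigwedge^pE\otimes L^{-1}$ at $u$. Let $u\in Z$ and
$r_\beta u\notin Z$. On the line joining these two points, $\sigma$ vanishes at
$u$ but not identically. Its leading coefficient at $u$ is an eigenvector whose
weight is a nonzero multiple of $\beta$. Hence $\beta\in V_u$. So each element
of $Z$ has at most $\nu$ neighbours outside $Z$.

Next, consider the $u\in W$ such that $b_j(u)\neq b_k(u)$ for all $j\in C$ and
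$k\notin C$. For such $u$, the weights indexed by $C$ define a canonical direct
summand $E_{u,C}$ of $E_u$. Let $S$ be the set of these $u$ for which the
component of $\sigma(u)$ in $\det E_{u,C}\otimes L_u^{-1}$ is nonzero. Then
$v\in S$ and $S\cap Z=\emptyset$.

Let $u\in S$ and $\beta\notin V_u$. On the line joining $u$ to $r_\beta u$,
decompose $E$ under the identity component of $\ker e^\beta$. The weights
indexed by $C$ give a direct summand $E_C$ of rank $p$, with fibres $E_{u,C}$
and $E_{r_\beta u,C}$ at the fixed points. The line bundle
$\det E_C\otimes L^{-1}$ has weight $0$ at both fixed points, so it is trivial.
The corresponding component of $\sigma$ is thus a nonzero constant, and
$r_\beta u\in S$. So each element of $S$ has at most $\nu$ neighbours outside
$S$. By \eqref{num} and Lemma~\ref{exp}, $S$ meets $Z$. This contradiction
proves the claim.

The values of $\sigma$ are decomposable, since they are so on a dense set.
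Hence $F$ extends to an $H$-stable subbundle over $X$.

Finally, let $\alpha_i$ be a simple root of the Levi subgroup of $P$. The
weights of $E$ at $v$ and at $vr_i$ are the same. By the definition of
$\Gamma_v$, those indexed by $C$ form a union of congruence classes modulo
$\C v\alpha_i$. Hence $\sum_{j\in C}b_j(vr_i)=\sum_{j\in C}b_j(v)$, and $L$ has
degree $0$ on the line joining $v$ to $vr_i$. So $L$ comes from $G/P$. Then
$\sigma$ comes from $G/P$, and so does $F$.
\end{proof}

These two lemmas complete the proof of Theorem~\ref{alg}. For Picard number one
the extensions can be removed.

\begin{cor}
Let $P$ be a maximal parabolic subgroup, and suppose that $r\ge n^2$ and
$r>2n$. Then every $H$-equivariant algebraic vector bundle of rank $n$ on $G/P$
is a direct sum of irreducible homogeneous bundles.
\end{cor}

\begin{proof}
Let $i$ be the node defining $P$. Its complement in the Dynkin diagram has at
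least $2n$ nodes and at most three components. If there are three, one is a
single node. So some component $J$ has at least $n$ nodes. The corresponding
simple factor of the Levi subgroup has no nontrivial representation of dimension
at most $n$. It therefore acts trivially on the modules defining the quotients
$E_1,E_2,\dots$ of Theorem~\ref{alg}, and on those defining the irreducible
summands of $E_a^*\otimes E_b$.

By Bott's theorem \cite{Bo}, an irreducible homogeneous bundle with
$\mathrm H^1\ne0$ is associated with the dual of a Levi module of highest weight
$r_i(\eta+\rho)-\rho$, with $\eta$ dominant. This weight is positive on
$\alpha_j^\vee$ for every node $j$ adjacent to $i$, and $J$ contains such a
node. Thus $\operatorname{Ext}^1(E_a,E_b)=0$ for all $a,b$.
\end{proof}

\section{The subring of $K_T(X)$ generated by vector bundles}

In the finite case, line bundles give an isomorphism
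$R[T]\otimes_{R[T]^W}R[T]\simeq K_T(X)$; see \cite{KK}. In the infinite case,
the same ring is exactly the part of $K_T(X)$ that comes from bundles.

\begin{theo}\label{ring}
Suppose that $W$ is infinite. The map
$e^\mu\otimes e^\lambda\mapsto[L(\mu,\lambda)]$ is an isomorphism from
$R[T]\otimes_{R[T]^W}R[T]$ onto the subgroup of $K_T(X)$ generated by the
classes of equivariant vector bundles. The classes of bundles are exactly the
images of the finite sums of monomials $e^\mu\otimes e^\lambda$.
\end{theo}

\begin{proof}
By Theorem~\ref{main}, only injectivity remains to be proved. By
Lemma~\ref{coset}, every finite $W$-orbit in $\Lambda$ is a point, so
$R[T]^W=\Z[\Lambda^W]$. The tensor product is therefore the group ring of
$$(\Lambda\oplus\Lambda)/\{(\eta,-\eta):\eta\in\Lambda^W\},$$
which is the group of functions $v\mapsto\mu+v\lambda$ with
$\mu,\lambda\in\Lambda$. By Lemma~\ref{coset} and Neumann's lemma, finitely many
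distinct functions of this kind take distinct values at some $v$. Their
exponentials are thus linearly independent.
\end{proof}

In particular, if a class is a difference of two bundles, the number of
monomials in its restriction to $v$ is bounded independently of $v$. This
already fails for a Schubert class of length two. Let $r=2$ and
$a_{12},a_{21}\le-2$. Put $\tau=r_1r_2$, $\theta=\rho_1-\rho_2$ and $v=\tau^N$.
In the subword formula \cite[Th\'eor\`eme~1]{Wi} for the Kostant--Kumar class
$\psi^{r_1r_2}$, group the terms according to the last letter $r_1$ chosen. This
gives
$$e^{v\rho-\rho}\,\psi^{r_1r_2}(v)=1-e^{v\rho_1-\rho_1}
+e^{v\rho_2-\rho_1}\sum_{j=0}^{N-1}
\bigl(e^{\tau^jr_1\theta}-e^{\tau^j\theta}\bigr).$$
All positive roots are nonpositive on $\alpha_1^\vee+\alpha_2^\vee$, so no
coroot is a multiple of this vector, and $\theta$ vanishes on no coroot. Every
element of $W$ other than $1$ is a reflection or a product of two distinct
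reflections, so $\theta$ has trivial stabilizer. The right-hand side therefore
contains at least $2N-2$ monomials. Hence $\psi^{r_1r_2}$ is not a difference of
classes of equivariant vector bundles on $X$.

\end{document}
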